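\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\claimproof}[2]%
{\noindent{\em Proof of Claim \ref{#1}.}
#2\hspace*{\fill}$\Box$~~~~\vspace{3mm}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\overline{x}}
\newcommand{\al}{\overline{\alpha}}
\newcommand{\be}{\overline{\beta}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\siz}{size}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}

\title{\bf Bypassing the roots: A short proof of the factor bound
for circuits with low-degree radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logarithms turn a product into a sum, and partial fractions take a sum apart.
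We show that these two classical facts suffice to prove the main theorem of
Dutta, Saxena and Sinhababu: if $f=u_0u_1$ is nonzero, and $f,u_0$ have
circuits of total size $s$, then all factors of $u_1$ have circuits of size
$\poly(s,d)$, where $d$ is the degree of the squarefree part of $u_1$.

The proof is one identity. Up to degree $d$, the logarithm of an irreducible
factor of $u_1$ is a linear combination, with \emph{constant} coefficients, of
the logarithms of $d^2$ shifts of $u_1$. We use no roots, no Newton iteration
or Hensel lifting, no division gates and no earlier factoring theorem. The
resulting size is $O(d^4(s+d))$, over any field of characteristic zero. The
same identity reproves that formulas, algebraic branching programs and VNP are
closed under factoring.
\end{abstract}

\section{Introduction}

An \emph{algebraic circuit} builds a polynomial from the variables
$\x=(x_1,\ldots,x_n)$ and constants of a field $\F$, using addition and
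multiplication gates. Its \emph{size} counts its nodes and edges, and
$\siz(f)$ is the least size of a circuit for $f$. A circuit shaped as a tree
is a \emph{formula}. Among the families of polynomial degree, the classes VP,
VF and VBP collect those with polynomial-size circuits, formulas and algebraic
branching programs (ABPs) respectively. The class VNP collects the sums
$\sum_{w\in\{0,1\}^t}v(\x,w)$ with the verifier $v$ in VP.

Do the factors of an easy polynomial have to be easy? The question is most
delicate when the degree is unrestricted, since a circuit of size $s$ can
compute a polynomial of degree exponential in $s$. This paper concerns the
case in which the distinct irreducible factors have small total degree but
may repeat exponentially often. Dutta, Saxena and Sinhababu \cite{DSS} settled
that case. We derive their theorem from the following observation
(Theorem~\ref{thm-shift}):

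\smallskip
\emph{An irreducible factor of a polynomial is a truncated product of a few
shifts of that polynomial, raised to exponents from $\F$.}

\subsection{Previously known proofs}

Kaltofen \cite{Kal89} showed that VP is closed under factoring. Chou, Kumar
and Solomon \cite{CKS19a} gave a short proof based on Newton iteration.
Closure is now also known for VNP \cite{CKS19b}, for ABPs \cite{ST20}, and
for formulas and constant-depth circuits \cite{BKR25}. The last work treats
all these models at once. It expresses the power series roots by a formula of
Furstenberg and then assembles the factors from the roots. All these bounds
grow with $\deg(f)$. For a low-degree factor of an arbitrary circuit, a bound
free of $\deg(f)$ is known for approximative complexity \cite{Bur04,BKR25}.

We know of two routes to the theorem of \cite{DSS}. The original one first
splits $f$ into power series roots, by Newton iteration. It then approximates
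all the roots of $u_1$ together by a matrix recurrence, proves that the
recurrence corrects its own errors, eliminates the divisions, and multiplies
the linear factors back together.

A shorter derivation, following Sinhababu \cite{Sin19}, is sketched for
$u_0=1$ in the survey \cite[Thm.5.14]{BDS25}. It starts from the derivative.
In generic coordinates $\rad(f)$ is the reduced denominator of
$(\partial_y f)/f$. So one can obtain a circuit for $\rad(f)$ from Kaltofen's
results on high-degree circuits \cite{Kal87}, and then split $\rad(f)$ by the
closure of VP. This reduction is brief, but a complete proof along these
lines must include both of the theorems it invokes.

\subsection{Our results}

\textbf{Field.} Except in Section~\ref{sec-prime}, $\F$ is any field of
characteristic $0$. It need not be algebraically closed.

\smallskip\noindent
\textbf{Radical.} Let $u=c\prod_i h_i^{e_i}$, with $c\in\F^*$, $e_i\ge1$ and
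pairwise non-associate irreducibles $h_i$. Then $\rad(u):=\prod_i h_i$.

\smallskip
Our main contribution is a new proof of \cite[Thm.1]{DSS}, which we state
with an explicit bound.

\begin{theorem}\label{thm1}
Let $f=u_0u_1\in\F[\x]$ be nonzero, with $u_1$ nonconstant and
$\siz(f)+\siz(u_0)\le s$. Put $d:=\deg(\rad(u_1))$. Then each factor of $u_1$
is computed by a circuit over $\F$ of size $O(d^4(s+d))$.
\end{theorem}

The degrees of $f$, of $u_0$ and of the factor are unrestricted. (For constant
$u_1$ there is nothing to prove.) The circuit takes its constants from $\F$
itself, whereas the root-based proof needs a splitting field
\cite[Sec.5.2]{DSS}. Besides textbook algebra, we use only Strassen's
truncation of a circuit, and we include its proof.

When $f$ has low degree, the same construction has constant depth.

\begin{theorem}\label{thm2}
Let $f\in\F[\x]$ have degree $D\ge1$. Each factor of $f$ is computed by a
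formula of size $\poly(D)$ and depth $O(1)$ whose leaves are constants and
polynomials $f(t\x+b)$, with $t\in\F$ and $b\in\F^n$. Hence, if $f$ has a
formula (resp.~ABP, resp.~VNP representation) of size $s$, then each factor
has one of size $\poly(s,D)$.
\end{theorem}

This contains the closure statements of \cite[Thm.3]{DSS}. The polynomial
bounds themselves are known \cite{CKS19b,ST20,BKR25}. We do not treat the
result on modular division, \cite[Thm.2]{DSS}.

\subsection{Proof techniques}

\textbf{Combining shifts.} Take $u=(1+x_1)^{e_1}(2+x_2)^{e_2}$ and expand its
logarithm around the points $b=(0,0)$ and $b'=(1,1)$. Up to degree one,
\[
\log\frac{u(\x+b)}{u(b)}\equiv e_1x_1+\frac{e_2x_2}{2},
\qquad
\log\frac{u(\x+b')}{u(b')}\equiv \frac{e_1x_1}{2}+\frac{e_2x_2}{3}.
\]
Add these with weights $4/e_1$ and $-6/e_1$. The second factor cancels and we
are left with $x_1$, whose exponential is $1+x_1$ up to degree one. The
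multiplicity enters only through field constants, so its magnitude costs
nothing.

\medskip\noindent
\textbf{Why a few shifts suffice.} In general we need one set of weights that
works for exponentially many monomials. Let the point of expansion move along
a line, with parameter $y$. Each Taylor coefficient of $\log h_i$ becomes a
proper fraction in $y$, with poles only where the line meets $h_i=0$. Up to
degree $d$, all these fractions lie in one space of dimension $d\deg(h_i)$,
however many monomials there are. On a suitable line, different factors have
different poles, so their spaces are linearly independent.

\medskip\noindent
\textbf{Sources of the ideas.} The closest argument is that of \cite{DSS}.
From it we take the generic line, and the idea of evaluating a logarithmic
derivative at constant values of $y$ and solving a linear system with a
constant matrix. There, the system advances the roots by one degree at a
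time. Here we admit poles of order up to $d$, and one system yields the whole
factor.

Factoring a function by splitting its logarithm is the classical Wiener--Hopf
method; see \cite{Ges80} for formal series. Logarithmic derivatives are also
used to decide which lifted roots belong to the same factor
\cite{Lec06,BKR26}. The degree-one part of our separation is essentially the
first step of Hensel lifting (compare \cite[Thm.24]{HG26}). Andrews and
Wigderson \cite{AW24} pass between products and sums, through Newton's
identities, to compute gcds in constant depth. The case of a pure power
$f=h^e$ is due to Kaltofen \cite{Kal87}. What we have not seen elsewhere is
Theorem~\ref{thm-shift}, which performs the separation by a fixed linear
combination of shifts.

\subsection{Proof overview}

\textbf{Proof idea of Theorem~\ref{thm1}:} We choose the line
(Claim~\ref{clm-line}), locate the Taylor coefficients
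(Claim~\ref{clm-poles}), and get the weights by linear algebra
(Claim~\ref{clm-weights}). These steps serve only to fix constants. The
circuit itself takes logarithms of shifts of $f$ and $u_0$, forms a weighted
sum, exponentiates, and truncates.

\smallskip\noindent
\textbf{Proof idea of Theorem~\ref{thm2}:} We use the same expression and
truncate it by interpolation.

\section{Preliminaries}\label{sec-pre}

We write $[m]:=\{1,\ldots,m\}$. Fix $d\ge1$. The symbol $\equiv$ denotes
congruence modulo $\langle\x\rangle^{d+1}$. For a polynomial $P$, its
homogeneous part of degree $k$ is $P^{=k}$, and
$P^{\le d}:=\sum_{k\le d}P^{=k}$. The truncated logarithm and exponential are
the polynomials
\[
\Log(1+z):=\sum_{k=1}^{d}\frac{(-1)^{k-1}}{k}\,z^k,
\qquad
\Exp(z):=\sum_{k=0}^{d}\frac{z^k}{k!}.
\]
For $g\in\F[\x]$ and a point $b\in\F^n$ with $g(b)\ne0$, put
\[
L_b(g):=\Log\left(\frac{g(\x+b)}{g(b)}\right)\ \in\F[\x].
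\]
The argument of $\Log$ has constant term $1$. So the usual identities for the
formal series $\log$ and $\exp$ give, whenever $g(b)h(b)\neq0$,
\begin{equation}\label{eq-log}
L_b(gh)\equiv L_b(g)+L_b(h),
\qquad
g(\x+b)\equiv g(b)\cdot\Exp\big(L_b(g)\big).
\end{equation}

We need two standard facts, proved in Appendix~\ref{app}. The first is due to
Strassen \cite{Str73}. The second, usually credited to Ben-Or, is not needed
for Theorem~\ref{thm1}.

\begin{lemma}[Truncation]\label{lem-trunc}
\begin{enumerate}
\item If a circuit of size $S$ computes $P_1,\ldots,P_m$, of any degrees, then
a circuit of size $O(d^2S)$ computes $P_1^{\le d},\ldots,P_m^{\le d}$.
\item If $\deg(P)\le M$, then $P^{\le d}$ is an $\F$-linear combination of the
polynomials $P(t\x)$, $t=0,\ldots,M$.
\end{enumerate}
\end{lemma}

\section{Logarithms of factors from shifts}\label{sec-shift}

The following statement is purely algebraic. The multiple $f$ appears in it
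only so that the points can be kept away from its zeros.

\begin{theorem}[Shift Identity]\label{thm-shift}
Let $u=c\prod_{i\in[m]}h_i^{e_i}$ be an irreducible factorization, with
$d:=\deg(\rad(u))\ge1$, and let $f$ be a nonzero multiple of $u$. There are
points $b_0,\ldots,b_{d^2}\in\F^n$ at which $f$ is nonzero, and weights
$\lambda_{ij}\in\F$, such that
\[
L_{b_0}(h_i)\ \equiv\ \sum_{j=1}^{d^2}\lambda_{ij}\,L_{b_j}(u)
\qquad\text{for all } i\in[m].
\]
\end{theorem}

\begin{proof}
Let $d_i:=\deg(h_i)$, so that $\sum_i d_i=d$. As $\F$ is infinite, we can fix
$\al\in\F^n$ with $h_i^{=d_i}(\al)\ne0$ for all $i$. As a polynomial in a new
variable $y$, $h_i(\x+\al y)$ then has the leading term
$h_i^{=d_i}(\al)\,y^{d_i}$, which is free of $\x$.

\begin{claim}[Line]\label{clm-line}
There is a $\be\in\F^n$ with $f(\be)\neq0$ such that the polynomials
$p_i(y):=h_i(\be+\al y)$ are pairwise coprime.
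\end{claim}

\claimproof{clm-line}{The substitution $\x\mapsto\x+\al y$ is an automorphism
of $\F[\x,y]$, so the $h_i(\x+\al y)$ are non-associate irreducibles. By
Gauss's lemma they are pairwise coprime in $\F(\x)[y]$. Clearing denominators
in B\'ezout's identity, we find that for $i\ne k$ the ideal
$\langle h_i(\x+\al y),\,h_k(\x+\al y)\rangle$ of $\F[\x,y]$ contains a
nonzero $r_{ik}\in\F[\x]$. Take $\be$ at which $f$ and all the $r_{ik}$ are
nonzero. Then $\langle p_i,p_k\rangle$ contains the nonzero constant
$r_{ik}(\be)$.}

The polynomial $f(\be+\al y)$ is nonzero at $c_0:=0$. So we can pick distinct
$c_1,\ldots,c_{d^2}\in\F$ at which it is also nonzero. Our points are
$b_j:=\be+\al c_j$, for $0\le j\le d^2$. Since $h_i\mid f$, we have
$p_i(c_j)\ne0$ for all $i,j$. Note that $\deg(p_i)=d_i$, and consider the
$\F$-vector spaces of proper fractions
\[
V_i:=\big\{\,A/p_i^{\,d}\ :\ A\in\F[y],\ \deg(A)<d\,d_i\,\big\}.
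\]

\begin{claim}[Poles]\label{clm-poles}
For each monomial $\mu$ in $\x$ and each $i\in[m]$, there is an $R_i\in V_i$
such that the coefficient of $\mu$ in $L_{b_j}(h_i)$ is $R_i(c_j)$, for all
$0\le j\le d^2$.
\end{claim}

\claimproof{clm-poles}{Let $W:=h_i(\x+\be+\al y)-p_i(y)$. The leading terms in
$y$ cancel, so $\deg_y(W)<d_i$. By definition, $L_{b_j}(h_i)$ is the value at
$y=c_j$ of
\[
\Log\Big(1+\frac{W}{p_i}\Big)
=\frac{1}{p_i^{\,d}}\,\sum_{k=1}^{d}\frac{(-1)^{k-1}}{k}\,W^k\,p_i^{\,d-k}.
\]
Each $W^kp_i^{\,d-k}$ has degree less than $d\,d_i$ in $y$. So the coefficient
of $\mu$ in this expression lies in $V_i$, and we take it as $R_i$.}

\begin{claim}[Weights]\label{clm-weights}
There are $\lambda_{ij}\in\F$ such that, for all $i\in[m]$ and all
$(R_1,\ldots,R_m)\in V_1\times\cdots\times V_m$,
\[
R_i(0)=\sum_{j=1}^{d^2}\lambda_{ij}\sum_{k=1}^m e_kR_k(c_j).
\]
\end{claim}

\claimproof{clm-weights}{It suffices to show that the linear map
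$(R_k)_k\mapsto\big(\sum_k e_kR_k(c_j)\big)_{j\in[d^2]}$ is injective, because
every linear functional, such as $R_i(0)$, then factors through it. Let
$(A_k/p_k^{\,d})_k$ be in its kernel. The polynomial
\[
\sum_{k=1}^m e_kA_k\prod_{l\ne k}p_l^{\,d}
\]
has degree less than $d^2$ and vanishes at $c_1,\ldots,c_{d^2}$, so it is
zero. As $p_k^{\,d}$ divides all the other summands, it divides the $k$-th one
too. By coprimality, and since $e_k\ne0$ in $\F$, it divides $A_k$. But
$\deg(A_k)<\deg(p_k^{\,d})$, so $A_k=0$.}

The weights do not depend on the monomial $\mu$. Applying
Claim~\ref{clm-weights} to the fractions of Claim~\ref{clm-poles}, for each
$\mu$, and then using \eqref{eq-log}, we get
\[
L_{b_0}(h_i)\ =\ \sum_{j=1}^{d^2}\lambda_{ij}\sum_{k=1}^m e_k\,L_{b_j}(h_k)
\ \equiv\ \sum_{j=1}^{d^2}\lambda_{ij}\,L_{b_j}(u).\qedhere
\]
\end{proof}

\section{Main Results}

It remains to read the identity as a circuit.

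\subsection{Circuits with a low-degree radical: Proof of Theorem~\ref{thm1}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
A variable absent from $f$ is absent from its factors, so we may assume
$n\le s$. Apply Theorem~\ref{thm-shift} to $u=u_1$ and its multiple $f$.
Neither $f$ nor $u_0$ vanishes at any $b_j$, and
$L_{b_j}(u_1)\equiv L_{b_j}(f)-L_{b_j}(u_0)$ by \eqref{eq-log}. For each
irreducible factor $h_i$ of $u_1$, define
\begin{equation}\label{eq-main}
P_i\ :=\ h_i(b_0)\cdot
\Exp\Bigg(\sum_{j=1}^{d^2}\lambda_{ij}\big(L_{b_j}(f)-L_{b_j}(u_0)\big)\Bigg).
\end{equation}
Theorem~\ref{thm-shift} and \eqref{eq-log} give $P_i\equiv h_i(\x+b_0)$.
Since $\deg(h_i)\le d$, this means $h_i(\x+b_0)=P_i^{\le d}$.

\smallskip\noindent
\textbf{Size analysis:} The quantities $\lambda_{ij}$, $h_i(b_0)$, $1/f(b_j)$
and $1/u_0(b_j)$ are field constants. By Horner's rule, each of the $2d^2$
polynomials $L_{b_j}(f)$, $L_{b_j}(u_0)$ has size $O(s+d)$. Given these, each
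of the $m\le d$ polynomials $P_i$ costs $O(d^2)$ more. So one circuit of size
$O(d^2(s+d))$ computes all the $P_i$. Truncate it by
Lemma~\ref{lem-trunc}(1) and substitute $\x-b_0$ for $\x$. The result computes
$h_1,\ldots,h_m$ in size $O(d^4(s+d))$.

Any factor of $u_1$ is a constant times $\prod_i h_i^{a_i}$, with
$0\le a_i\le\deg(f)$. We have $\deg(f)\le2^s$, because $f$ is computed by at
most $s$ binary operations and each at most doubles the largest degree so far.
Hence repeated squaring produces the factor at an extra cost of $O(ds)$.
\end{proof}

\subsection{Restricted models: Proof of Theorem~\ref{thm2}}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $u_0=1$ and $u_1=f$ in \eqref{eq-main}, so that $d\le D$ and
$L_{b_j}(u_0)=0$. Write $\Log$ and $\Exp$ as sums of powers, using gates of
unbounded fan-in. Then $P_i$ is a formula of size $\poly(D)$ and depth $O(1)$
in the polynomials $f(\x+b_j)$, and $\deg(P_i)\le D^3$. By
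Lemma~\ref{lem-trunc}(2), $h_i$ is a linear combination of the polynomials
$P_i(t(\x-b_0))$, $t=0,\ldots,D^3$. A factor of $f$ is a constant times a
product of at most $D$ of the $h_i$, with repetition. This proves the first
assertion.

In each of the three models, the substitution $\x\mapsto t\x+b$ increases the
size by at most a constant factor. A sum or product of two polynomials costs
the sum of their sizes, plus $O(1)$. For formulas this is clear. For ABPs we
join the programs in parallel or in series, and restore the layering once at
the end, at polynomial cost. For VNP, where the size is that of the verifier
plus that of the witness, take verifiers $v,v'$ with disjoint witnesses
$w,w'$. The product has the verifier $vv'$, and the sum has
$2^{-|w'|}v+2^{-|w|}v'$. Applying these rules up the formula gives size
$\poly(s,D)$.
\end{proof}

\noindent\textbf{Remark (uniformity).} Like \cite[Thm.1]{DSS},
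Theorem~\ref{thm1} is a size bound and not an algorithm. The formula of
Theorem~\ref{thm2} can also be found efficiently, if we allow one outside
result. Given evaluation access to $f$ and a routine for univariate factoring,
the randomized algorithm of Kaltofen and Trager \cite{KT90} finds, with high
probability, the $e_i$ and evaluation procedures for the $h_i$. The algorithm
and each evaluation take $\poly(n,D)$ field operations and calls. We may take
the $r_{ik}$ of Claim~\ref{clm-line} to be resultants, of degree $\poly(D)$,
so random $\al,\be$ from a grid of side $\poly(D)$ work with high probability.
We then interpolate the $p_i$. The weights solve the $d^2\times d^2$ linear
systems obtained by writing Claim~\ref{clm-weights} on the bases
$\{y^a/p_k^{\,d}:0\le a<d\,d_k\}$ of the $V_k$.

\section{Extensions}

\subsection{Approximative classes}

The formula in Theorem~\ref{thm2} has no divisions, and its constants lie in
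$\F$. If we feed it an approximation $f+\epsilon f'$ in place of $f$, where
$f'\in\F[\epsilon][\x]$, it outputs the factor plus a multiple of $\epsilon$.
Thus the size bounds of Theorem~\ref{thm2} hold for approximative formulas,
ABPs and VNP as well.

\subsection{Large prime characteristic}\label{sec-prime}

Let $\F$ be an infinite field of characteristic $p$. Write $u_1=c\,v\,w^p$,
where $c\in\F^*$ and $v$ is the product of those $h_i^{e_i}$ with
$p\nmid e_i$. Put $d:=\deg(\rad(v))$, and suppose that $1\le d<p$. Then the
bound of Theorem~\ref{thm1} holds for every factor of $v$.

Indeed, the congruences behind \eqref{eq-log} have coefficients in
$\mathbb{Z}[1/d!]$, so they remain valid over $\F$. The multiplicities in $v$
are nonzero in $\F$, so the proof of Theorem~\ref{thm-shift} applies to $v$.
Finally, $L_b(w^p)\equiv p\,L_b(w)=0$ gives
$L_{b_j}(v)\equiv L_{b_j}(f)-L_{b_j}(u_0)$, and we use \eqref{eq-main} as
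before. The extension sketched in \cite[Sec.5.3]{DSS} does not assume $d<p$;
our argument does.

\section{Conclusion}

Once the logarithm is expanded along a line, separating the factors of a
polynomial is a linear problem over the base field. Two questions arise from
this proof.

\begin{enumerate}
\item The number of shifts depends on $\deg(\rad(u_1))$, since the weights
must cancel the poles of all the other factors. Can the poles of one factor
$h$ be isolated at a cost polynomial in $s$ and $\deg(h)$ alone? That would
prove B\"urgisser's factor conjecture (see \cite{Bur04}).
\item Is there an analogue of Theorem~\ref{thm-shift} in small characteristic,
with integer powers taking the place of $\Log$ and $\Exp$?
\end{enumerate}

\appendix
\section{Basic operations on circuits}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem-trunc}]
(1) Make every gate binary, which changes the size by a constant factor.
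Replace each node $G$ by $d+1$ nodes computing $G^{=0},\ldots,G^{=d}$. For a
leaf these are constants or a variable. For a gate, use
\[
(G+H)^{=k}=G^{=k}+H^{=k},
\qquad
(GH)^{=k}=\sum_{l=0}^{k}G^{=l}\,H^{=k-l},
\]
at a cost of $O(d^2)$ per gate. At each output, add up the $d+1$ parts.

(2) We have $P(t\x)=\sum_{k=0}^{M}t^kP^{=k}$. The Vandermonde matrix
$(t^k)_{0\le t,k\le M}$ is invertible, so each $P^{=k}$ is a linear
combination of the $P(t\x)$.
\end{proof}

\end{document}
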